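\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\id}{{\rm id}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}

\begin{document}

\title[Frames in Hilbert C*-modules: a short proof]
{Frames in Hilbert C*-modules:\\ a short proof of the reconstruction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.~Frank and D.~R.~Larson that the frame
transform of a standard normalized tight frame in a Hilbert C*-module is an
adjointable isometry onto an orthogonal summand of $l_2(A)$, and that the
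reconstruction formula converges in norm. The proof consists of one identity,
obtained by expanding two squares, and two substitutions. It needs no dual
modules, no polarization, no closed range theorem and no functional calculus.
The same identity covers arbitrary standard frames, and it leads to their
dilation to Riesz bases and to their canonical duals.
\end{abstract}
\maketitle

The aim of this note is to simplify the proof of the theorem on which the module
frame theory of M.~Frank and D.~R.~Larson rests, \cite[Th.~4.1]{FL}. Let
$\{x_j\}$ be a sequence in a Hilbert module $\cH$ over a unital C*-algebra $A$
such that $\sum_j \ip{x}{x_j}\ip{x_j}{x}$ converges in norm to $\ip{x}{x}$ for
every $x\in\cH$. The theorem says that the frame transform
$\theta(x)=\{\ip{x}{x_j}\}_j$ has an adjoint, that its range is an orthogonal
summand of $l_2(A)$, and that $x=\sum_j\ip{x}{x_j}x_j$ in norm. In a Hilbert
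space the adjoint and the orthogonal complement exist for general reasons. An
isometry of Hilbert C*-modules may have neither.

Our argument is as follows. Write $|x|^2$ for $\ip{x}{x}$, and put
$\sigma(a)=\sum_j a_jx_j$ for finitely supported sequences $a$ in $A$. Expanding
the squares gives
\[
   |\theta(x)-a|^2-|x-\sigma(a)|^2 \;=\; |a|^2-|\sigma(a)|^2 .
\]
The right side does not depend on $x$, and the left side is positive at
$x=\sigma(a)$. So both sides are always positive. Positivity of the right side
says that $\sigma$ is a contraction, which therefore extends to an adjoint of
$\theta$. Positivity of the left side, taken at $a=\theta(x)$, is the
reconstruction formula $x=\sigma(\theta(x))$. The required projection is then
$\theta\sigma$.

\smallskip
Section 1 fixes the notation. Section 2 contains the complete proof of the
theorem, and of its counterpart for arbitrary standard frames, which costs one
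more term in the identity. Sections 3 and 4 are not needed for these proofs. They
show that the dilation theorem and the general reconstruction formula of
\cite{FL} follow by equally elementary means. Section 5 collects a few remarks.

\smallskip
We now describe the earlier work. The theorems below are due to Frank and Larson,
and their Hilbert space models can be found in \cite{HL}; our contribution is the
proof. In \cite{FL} the adjoint is first constructed with values in the dual
Banach module $\cH'$ and is then shown to map into $\cH$. Its surjectivity and
the orthogonal splitting of $l_2(A)$ come from the closed range theorem for
adjointable operators, \cite[Th.~15.3.8]{WO}. I.~Raeburn and S.~J.~Thompson
extended the results to frames of multipliers, \cite[Th.~3.4, 3.5]{RT}. For
frames in $l_2(A)$, V.~Kaftal, D.~R.~Larson and S.~Zhang obtain norm convergence
from the order structure of the adjointable operators and their square roots,
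\cite[Th.~1.4]{KLZ}.

The simplest treatment known to us is that of Lj.~Aramba\v si\'c and D.~Baki\'c,
\cite[\S 1 and Th.~2.1]{AB}. It has three separate steps. First, $\sigma$ is
bounded by means of the formula $\|y\|=\sup_{\|z\|\le1}\|\ip{y}{z}\|$ and the
Cauchy--Schwarz inequality in $A^N$. Second, for normalized tight frames one
passes from $|\theta(x)|^2=|x|^2$ to $\theta^*\theta=\id$, which is a polarization
argument. Third, the closed range theorem gives the complement and, for general
frames, the invertibility of $\theta^*\theta$. (The third step is easily avoided
for normalized tight frames. For general frames it can be traded for the
positivity criterion \cite[Lemma 4.1]{Lance} and spectral theory.) Here
Lemma~\ref{key} does the work of all three steps and uses none of these tools.

The ideas in Lemma~\ref{key} have classical sources. The cancellation of mixed
terms is the one in Bessel's identity for orthonormal systems. The sum of
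$|\theta(x)-a|^2$ and the defect $|x|^2-|\theta(x)|^2$ is, for Hilbert spaces, a
special case of the surrogate functional of I.~Daubechies, M.~Defrise and
C.~De~Mol, \cite[\S 2]{DDD}. The inversion of $\theta^*\theta$ by a geometric
series goes back to R.~J.~Duffin and A.~C.~Schaeffer, \cite{DS}. In those settings
the adjoint is available from the start. The point of this note is that the
identity makes sense before the adjoint is known to exist, and produces it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Throughout, $A$ is a unital C*-algebra and $\cH$ is a left Hilbert $A$-module.
Thus $\ip{bx}{y}=b\ip{x}{y}$ and $\ip{x}{by}=\ip{x}{y}b^*$ for $b\in A$. We use
$|x|^2$ only as an abbreviation for the positive element $\ip{x}{x}$ of $A$, so
that
\[
   |x-y|^2=|x|^2-\ip{x}{y}-\ip{y}{x}+|y|^2 .
\]
The positive cone of $A$ is closed and the norm is monotone on it. In particular,
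$|x|^2\le|y|^2$ implies $\|x\|\le\|y\|$.

Let $\J$ be a finite or countable index set. Sums over $\J$ are norm limits of the
net of finite partial sums. For positive terms this is equivalent to norm
convergence in any one enumeration. The Hilbert $A$-module $l_2(A)$ consists of
the sequences $a=\{a_j : j\in\J\}$ in $A$ for which $\sum_j a_ja_j^*$ converges,
with $\ip{a}{b}=\sum_j a_jb_j^*$. If $\J$ has $N$ elements, this is $A^N$. (To
work in the module indexed by $\mathbb N$ instead, add zeros to the frame.) The
standard basis is denoted by $\{e_j\}$. Every $a\in l_2(A)$ is the norm limit of
its finite truncations $\sum_{j\in F}a_je_j$.

From Hilbert C*-module theory we take only the facts needed to set up these
objects: $\|x\|=\|\ip{x}{x}\|^{1/2}$ is a norm, the inner product is continuous,
and $l_2(A)$ is a Hilbert $A$-module, see \cite[Ch.~1]{Lance}.

\begin{definition}[{cf.~\cite[Def.~2.1]{FL}}]
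A sequence $\{x_j : j\in\J\}$ in $\cH$ is a {\it standard frame} with constants
$0<C\le D$ if, for every $x\in\cH$, the sequence
$\theta(x)=\{\ip{x}{x_j}\}_{j\in\J}$ belongs to $l_2(A)$ and
\[
   C\,|x|^2\;\le\;|\theta(x)|^2=\sum_j\ip{x}{x_j}\ip{x_j}{x}\;\le\;D\,|x|^2 .
\]
The $A$-linear map $\theta:\cH\to l_2(A)$ is the {\it frame transform}. The frame
is {\it normalized tight} if one can take $C=D=1$.

A sequence {\it generates} $\cH$ if its $A$-linear hull is norm-dense. A
{\it standard Riesz basis} is a standard frame that generates $\cH$ and for which
a relation $\sum_j a_jx_j=0$, with $a_j\in A$, holds only if every summand
$a_jx_j$ is zero. An {\it orthonormal basis} is a generating sequence $\{f_j\}$
with $\ip{f_i}{f_j}=\delta_{ij}1_A$ or, equivalently, the image of $\{e_j\}$ under
a unitary operator.
\end{definition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
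\section{Frame transform and reconstruction formula}

Everything rests on the following lemma. For normalized tight frames only the
case $C=1$ is needed, in which the last term of \eqref{main} and the first bracket
of \eqref{identity} vanish.

\begin{lemma}\label{key}
Let $\{x_j : j\in\J\}$ be a standard frame of $\cH$ with constants $C$ and $D=1$.
Then $\theta$ has the adjoint $\theta^*(a)=\sum_j a_jx_j$, where the sum converges
in norm, and
\begin{equation}\label{main}
   |x-\theta^*(a)|^2\;\le\;|\theta(x)-a|^2+(1-C)\,|x|^2
\end{equation}
for all $x\in\cH$ and $a\in l_2(A)$.
\end{lemma}

\begin{proof}
For finitely supported $a$ set $\sigma(a)=\sum_j a_jx_j$. Then
\begin{equation}\label{adj}
   \ip{\theta(x)}{a}=\sum_j\ip{x}{x_j}a_j^*=\ip{x}{\sigma(a)} ,
\end{equation}
so $|\theta(x)-a|^2$ and $|x-\sigma(a)|^2$ have the same mixed terms. Subtracting,
we get
\begin{equation}\label{identity}
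   |\theta(x)-a|^2-|x-\sigma(a)|^2
   =\bigl(|\theta(x)|^2-|x|^2\bigr)+\bigl(|a|^2-|\sigma(a)|^2\bigr).
\end{equation}
Substitute $x=\sigma(a)$. The left side is then $\ge0$ and the first bracket is
$\le0$. Hence the second bracket, which does not involve $x$, is $\ge0$.

Thus $\sigma$ is a contraction. Moreover, for every $x$ the right side of
\eqref{identity} is at least $-(1-C)|x|^2$, which is \eqref{main} with $\sigma$ in
place of $\theta^*$. Extend $\sigma$ to $l_2(A)$ by continuity. Passing to the
limit along the finite truncations of $a$, we see that $\sum_j a_jx_j$ converges
to $\sigma(a)$, and that \eqref{adj} and the inequality remain valid. By
\eqref{adj}, $\sigma=\theta^*$.
\end{proof}

\begin{theorem}\label{th-main}
{\rm (frame transform and reconstruction formula, \cite[Th.~4.1]{FL})}\newline
Let $\{x_j : j\in\J\}$ be a standard normalized tight frame of a Hilbert module
$\cH$ over a unital C*-algebra $A$.
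\begin{itemize}
\item[(i)] The frame transform $\theta$ is adjointable and preserves inner
  products. Its adjoint is surjective, and $\theta^*(e_j)=x_j$ for all $j$.
\item[(ii)] The range $\theta(\cH)$ is an orthogonal summand of $l_2(A)$. The
  orthogonal projection $P$ onto it satisfies $P(e_j)=\theta(x_j)$ for all $j$.
\item[(iii)] Every $x\in\cH$ equals the norm-convergent sum
  $\sum_j\ip{x}{x_j}x_j$. That is, $\id_\cH=\sum_j\theta_{x_j,x_j}$ pointwise in
  norm, where $\theta_{y,y}(x)=\ip{x}{y}y$.
\item[(iv)] The frame generates $\cH$. If it is not a Riesz basis, then it is
  $A$-linearly dependent: some relation $\sum_j a_jx_j=0$ has a non-zero summand.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{key} with $C=1$ and substitute $a=\theta(x)$. Then \eqref{main}
reads $|x-\theta^*\theta(x)|^2\le0$, so
\[
   \theta^*\theta=\id_\cH .
\]
Together with the formula $\theta^*(a)=\sum_j a_jx_j$, this is (i) and (iii). The
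operator $P=\theta\theta^*$ is a self-adjoint idempotent with $P\theta=\theta$.
Hence its range is $\theta(\cH)$, and $l_2(A)$ is the orthogonal sum of the ranges
of $P$ and $\id-P$. Also $P(e_j)=\theta\theta^*(e_j)=\theta(x_j)$, which gives
(ii). By (iii) the frame generates $\cH$. So the only requirement on a Riesz basis
that it can violate is the one on relations, which gives (iv).
\end{proof}

The relation in (iv) can be written down, and this also gives the orthogonality
result of \cite{FL} without passing to the bidual $A^{**}$.

\begin{corollary}\label{cor}
{\rm (cf.~\cite[Cor.~4.2]{FL})} A standard normalized tight frame is a Riesz basis
if and only if its elements are pairwise orthogonal. In that case each
$\ip{x_k}{x_k}$ is a projection.
\end{corollary}

\begin{proof}
By Theorem~\ref{th-main}(iii), for each $k$ we have the relation
\[
   \bigl(\ip{x_k}{x_k}-1_A\bigr)x_k+\sum_{j\ne k}\ip{x_k}{x_j}x_j=0 .
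\]
For a Riesz basis every summand vanishes. Pairing the summands with $x_k$ gives
$\ip{x_k}{x_k}^2=\ip{x_k}{x_k}$ and $\ip{x_k}{x_j}\ip{x_k}{x_j}^*=0$ for $j\ne k$.
Conversely, if the frame is orthogonal, then pairing $\sum_j a_jx_j=0$ with
$a_kx_k$ gives $|a_kx_k|^2=0$.
\end{proof}

For an arbitrary standard frame, the same substitution shows that a multiple of
$\theta^*\theta$ is close enough to the identity to be inverted.

\begin{theorem}\label{th-general}
{\rm (frame transform, \cite[Th.~4.4]{FL})}\newline
Let $\{x_j : j\in\J\}$ be a standard frame of $\cH$ with constants $C$ and $D$.
Then $\theta$ has the adjoint $\theta^*(a)=\sum_j a_jx_j$, so that
$\theta^*(e_j)=x_j$. The operator $\theta^*\theta$ has a bounded self-adjoint
inverse $S$. The map $\theta$ embeds $\cH$ onto an orthogonal summand of $l_2(A)$,
with orthogonal projection $P=\theta S\theta^*$.
\end{theorem}

\begin{proof}
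The frame $\{D^{-1/2}x_j\}$ has constants $C/D$ and $1$, and frame transform
$D^{-1/2}\theta$. Lemma~\ref{key} provides the adjoint. With
$a=D^{-1/2}\theta(x)$ it also shows that the self-adjoint operator
$Q=\id-D^{-1}\theta^*\theta$ satisfies
\[
   |Q(x)|^2\le(1-C/D)\,|x|^2 .
\]
So $\|Q\|<1$, and $S=D^{-1}\sum_{n\ge0}Q^n$ is a self-adjoint inverse of
$\theta^*\theta$. Hence $\theta$ has the bounded left inverse $S\theta^*$, and
$P=\theta S\theta^*$ is a self-adjoint idempotent with $P\theta=\theta$. Its range
is therefore $\theta(\cH)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complementary frames}

We keep the notation of Theorem~\ref{th-general} and its proof. Since $\|Q\|<1$,
the binomial series for $(1-t)^{-1/2}$ defines an operator
\begin{equation}\label{root}
   R=D^{-1/2}\sum_{n\ge0}\binom{2n}{n}4^{-n}Q^n .
\end{equation}
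It is self-adjoint, commutes with $\theta^*\theta$, and satisfies $R^2=S$. In
particular $R$ is invertible and $R\theta^*\theta R=\id_\cH$.

\begin{theorem}\label{th-dilation}
{\rm (dilation, \cite[Th.~5.8]{FL})}\newline
A sequence $\{x_j : j\in\J\}$ in $\cH$ is a standard frame if and only if there
are a Hilbert $A$-module $\cM$ and elements $y_j\in\cM$ such that $\cH\oplus\cM$
is unitarily isomorphic to $l_2(A)$ and has $\{x_j\oplus y_j\}$ as a standard
Riesz basis. It is a standard normalized tight frame if and only if this basis can
be chosen orthonormal.
\end{theorem}

\begin{proof}
For sufficiency, apply the frame inequality of the basis to the elements
$x\oplus0$.

For necessity, let $\cM$ be the range of $\id-P$ and put $y_j=(\id-P)(e_j)$. The
map $x\oplus m\mapsto\theta R(x)+m$ is a unitary of $\cH\oplus\cM$ onto $l_2(A)$.
Define $W:l_2(A)\to\cH\oplus\cM$ by $W(a)=\theta^*(a)\oplus(\id-P)(a)$, so that
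$W(e_j)=x_j\oplus y_j$. Using $\theta^*P=\theta^*$ and $P\theta=\theta$ we find
\[
   W^*(x\oplus m)=\theta(x)+m, \qquad W^{-1}(x\oplus m)=\theta S(x)+m .
\]
As $W$ and $W^{-1}$ are bounded, $\{W(e_j)\}$ generates $\cH\oplus\cM$, and
$\sum_j a_jW(e_j)=0$ forces all $a_j=0$. The frame transform of $\{W(e_j)\}$ is
$W^*$, and $|W^*(x\oplus m)|^2=|\theta(x)|^2+|m|^2$. So $\{W(e_j)\}$ is a standard
frame with constants $\min(C,1)$ and $\max(D,1)$, and hence a standard Riesz
basis. For a normalized tight frame we have $S=\id_\cH$, so $W$ is unitary and the
basis is orthonormal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The canonical dual frame}

\begin{theorem}\label{th-dual}
{\rm (reconstruction formula, \cite[Th.~6.1]{FL})}\newline
Let $\{x_j : j\in\J\}$ be a standard frame of $\cH$ with constants $C$ and $D$.
Then $S=(\theta^*\theta)^{-1}$ is the only adjointable operator on $\cH$ such that
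\[
   x=\sum_j\ip{x}{S(x_j)}x_j \qquad\text{for all } x\in\cH .
\]
It is positive and invertible. It equals $G^*G$ for every invertible adjointable
operator $G:\cH\to\cK$ that carries $\{x_j\}$ to a standard normalized tight frame
of a Hilbert $A$-module $\cK$. The sequence $\{S(x_j)\}$ is a standard frame with
constants $D^{-1}$ and $C^{-1}$.
\end{theorem}

\begin{proof}
For adjointable $T$ we have $\sum_j\ip{x}{T(x_j)}x_j=\theta^*\theta T^*(x)$. This
equals $x$ for all $x$ exactly when $T^*=S$, that is, when $T=S$. The operator
$S=R^*R$ is positive by \eqref{root}. Given $G$, Theorem~\ref{th-main} yields
$G(x)=\sum_j\ip{G(x)}{G(x_j)}G(x_j)$. Applying $G^{-1}$ and using uniqueness, we
get $G^*G=S$.

The frame transform of $\{S(x_j)\}$ is $\theta S$, and
$|\theta S(x)|^2=\ip{S(x)}{x}=\ip{x}{S(x)}$. Inequality \eqref{main} for
$\{D^{-1/2}x_j\}$ at $x=0$ says that $|\theta^*(a)|^2\le D|a|^2$. With
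$a=\theta S(x)$ this gives $|x|^2\le D\,|\theta S(x)|^2$. For the other bound, use
$C|S(x)|^2\le|\theta S(x)|^2$ to obtain
\begin{align*}
   0\le|x-CS(x)|^2&=|x|^2-2C\,|\theta S(x)|^2+C^2|S(x)|^2\\
                  &\le|x|^2-C\,|\theta S(x)|^2 . \qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final remarks}

For a normalized tight frame, evaluating \eqref{identity} at $x=\sigma(a)$
identifies the second bracket as $|\theta\sigma(a)-a|^2$. The identity then
becomes
\[
   |\theta(x)-a|^2=|x-\sigma(a)|^2+|\theta\sigma(a)-a|^2 .
\]
This is the theorem of Pythagoras, with $\theta\sigma(a)$ as the foot of the
perpendicular from $a$ to $\theta(\cH)$. It explains why no projection theorem is
needed: the frame supplies the nearest point explicitly. The case $x=0$ is
contained in \cite[Prop.~6.5]{FL}, where it is deduced from the reconstruction
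formula.

Taking for $a$ a truncation of $\theta(x)$ gives an error estimate in the order of
$A$. For every finite $F\subseteq\J$,
\[
   \Bigl|\,x-\sum_{j\in F}\ip{x}{x_j}x_j\Bigr|^2
   \;\le\;\sum_{j\notin F}\ip{x}{x_j}\ip{x_j}{x} .
\]

Finally, we have not assumed that $\cH$ is finitely or countably generated, and we
have not used the countability of $\J$. In Lemma~\ref{key} and in
Theorems~\ref{th-main} and~\ref{th-general} the unit of $A$ serves only to define
the elements $e_j$. The remaining assertions there hold, with the same proofs, over
every C*-algebra; for countable frames this generality is known, see \cite{RT,AB}.

\end{document}
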